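\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumitem,parskip}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}

\title{Forcing induced subgraphs at chromatic number four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove that, for every bipartite graph $F$, there are graphs of arbitrarily large chromatic number in which every induced subgraph that is not $3$-colourable contains an induced copy of $F$. The number three is best possible unless $F$ is a disjoint union of paths. This determines, for every bipartite graph, the optimal constant in a theorem of Gir\~ao, Illingworth, Powierski, Savery, Scott, Tamitegama and Tan. The construction works for every graph $F$ with an edge, with three replaced by $\lceil 3\chi(F)/2\rceil$, and it preserves the clique number of $F$ and, if $F$ has a cycle, its girth.
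\end{abstract}

\section{Introduction}\label{sec:intro}

How much chromatic number can be kept while a given induced subgraph is removed? Say that a graph is \emph{$F$-free} if it has no induced copy of $F$. Galvin and R\"odl, and later Esperet, conjectured that graphs of bounded clique number and very large chromatic number have triangle-free induced subgraphs of large chromatic number. Carbonero, Hompe, Moore and Spirkl~\cite{CHMS} refuted this, and Bria\'nski, Davies and Walczak~\cite{BDW} dealt with larger cliques. It then emerged that no graph with an edge can be removed in this way.

\begin{theorem}[Gir\~ao, Illingworth, Powierski, Savery, Scott, Tamitegama and Tan~\cite{GIP}]\label{thm:gip}
If $F$ has an edge, then for some integer $c$ there are graphs with clique number $\omega(F)$ and arbitrarily large chromatic number whose $F$-free induced subgraphs are all $c$-colourable.
\end{theorem}

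Write $c_F$ for the least such $c$. The bound in~\cite{GIP} is $c_F=O(|V(F)|^9)$. That paper asks for the value of $c_F$, and whether it is at least bounded in terms of $\chi(F)$. It also records the conjecture of Ne\v{s}et\v{r}il that $c_F\leq\chi(F)$; see also Reiher's survey~\cite{Reiher}. A non-bipartite graph has an induced odd cycle, so the conjecture has to be read as $c_F\leq\max\{3,\chi(F)\}$.

For bipartite graphs the earlier bounds grow with $F$. Sadhukhan~\cite{Sad} used shift graphs to show that $c_{K_{s,t}}=O(\log(s+t))$. Kohlmeyer and Kruer recently disproved the Erd\H{o}s--Hajnal conjecture on subgraphs of large girth, and Nguyen and Walczak~\cite{NW} refined their construction to get triangle-free graphs of large chromatic number in which every subgraph with no $K_{s,t}$ is $(t+1)$-colourable, for $s\geq t\geq2$. In particular $c_{C_4}=3$. We show that the answer for the four-cycle is the general one.

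\begin{theorem}\label{thm:bip}
Let $F$ be a bipartite graph with an edge. Then
\[
c_F=\begin{cases}
1&\text{if $F=K_2$,}\\
2&\text{if $F$ is any other disjoint union of paths,}\\
3&\text{otherwise.}
\end{cases}
\]
These values are attained by graphs with the same girth as $F$ if $F$ has a cycle, and by graphs of arbitrarily large girth if it does not.
\end{theorem}

Thus Ne\v{s}et\v{r}il's conjecture, read as above, holds for all bipartite graphs. The theorem also limits what can be found in a triangle-free graph of large chromatic number. Such a graph always has an odd hole, which is a $3$-chromatic induced subgraph of maximum degree two. There is nothing of this kind with chromatic number four.

\begin{corollary}\label{cor:four}
Let $\mathcal U$ be a family of graphs of chromatic number at least four. Suppose that every triangle-free graph of sufficiently large chromatic number has an induced subgraph in $\mathcal U$. Then every bipartite graph is an induced subgraph of some member of $\mathcal U$. In particular, $\mathcal U$ has unbounded degeneracy.
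\end{corollary}

Theorem~\ref{thm:bip} comes from the case $k=2$ of the following result.

\begin{theorem}\label{thm:main}
Let $F$ be a graph with $\chi(F)=k\geq2$, let $g$ be a positive integer and let $\delta>0$. There is a graph $G$ such that
\begin{enumerate}[label=\textnormal{(\alph*)},noitemsep]
\item every set of at least $\delta|V(G)|$ vertices contains an induced copy of $F$;
\item every cycle of $G$ of length at most $g$, and every clique of $G$ of size at least two, lies in an induced copy of $F$; and
\item every $F$-free induced subgraph of $G$ is $\lceil 3k/2\rceil$-colourable.
\end{enumerate}
\end{theorem}

By (a), even the fractional chromatic number of $G$ is at least $1/\delta$. By (b), $G$ has the clique number of $F$ and, for large $g$, also its girth if $F$ has a cycle. This proves the girth conjecture of~\cite{GIP}. We do not settle Ne\v{s}et\v{r}il's conjecture when $\chi(F)\geq3$, and for the triangle the bound $c_{K_3}\leq4$ of~\cite{CHMS} is better than ours.

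Our graphs are random, with degrees at many widely separated scales. This idea goes back to Pyber, R\"odl and Szemer\'edi~\cite{PRS}. It was applied to colouring by Janzer, Steiner and Sudakov~\cite{JSS}, and it underlies the constructions described in~\cite{NW}. The closest model to ours is that of Liu and Meng~\cite{LM}, who disproved the El-Zahar--Erd\H{o}s conjecture using classes of equal size with rapidly increasing edge probabilities between them. Planting copies of $F$ on a hypergraph of large girth is a classical method~\cite{EH,NR}, and our use of a spare colour on distant vertices is in the spirit of Albertson~\cite{Alb}. The ingredient that gives the exact constant is an adaptive one. Each class is cut into pieces whose vertices are far apart in the graph built so far, and each piece receives a scale of its own.

Section~\ref{sec:base} constructs $G$, and Section~\ref{sec:proof} colours its $F$-free subgraphs. Section~\ref{sec:cons} deduces Theorem~\ref{thm:bip} and some further consequences, and Section~\ref{sec:conc} discusses what remains open.

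\section{Random hypergraphs at many scales}\label{sec:base}

Fix $F$, $k$, $g$ and $\delta$ as in Theorem~\ref{thm:main}. We may assume that $g\geq20$. Let $f=|V(F)|$, and partition $V(F)$ into non-empty independent sets $F_1,\dots,F_k$. Fix an integer $N\geq k$ with $k/N<\delta$, and put $\gamma=1/(250f)$.

A \emph{copy} in a set $V$ is an injective map $\varphi\colon V(F)\to V$. We usually identify it with its image, and we call $\varphi(F_1),\dots,\varphi(F_k)$ its \emph{parts}. The \emph{incidence graph} of a family of copies joins each copy to the vertices it contains. A \emph{walk} in the family is a walk between two vertices in the incidence graph, and its \emph{length} is the number of visits to copies. This defines distance in the family.

\subsection{The scales}

Put $\eps_1=1/(2N^2)$ and $B_0=1$. Given $\eps_1,\dots,\eps_j$, let
\[
D_j=\lceil16k(2/\eps_j)^f\rceil,\qquad
\Delta_j=2^{j+4}f^2D_j^2,\qquad
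B_j=\bigl(1+f(\Delta_1+\dots+\Delta_j)\bigr)^{31}.
\]
Choose $0<\eta_j\leq\eps_j$ so small that
\begin{equation}\label{eq:eta}
\mathrm e\bigl(\mathrm ef(D_1+\dots+D_j)\bigr)^3\eta_j^{\gamma}\leq2^{-j-3},
\end{equation}
and set $\theta_j=\gamma\eta_j/4$ and $\eps_{j+1}=\theta_j/(5NB_j)$. Each of the sequences $(\eps_j)$, $(\eta_j)$ and $(\theta_j)$ at least halves at every term.

The indices $j$ will be called \emph{steps}. Starting from step $1$, group them into consecutive \emph{blocks} numbered $1,\dots,N-k+1$, where a block beginning at step $t$ has $B_{t-1}\lceil1/\eps_t\rceil$ steps. Let $M$ be the last step of the last block. Write $a(j)$ for the block containing $j$, and put $a(0)=0$.

\begin{lemma}\label{lem:random}
If $V$ is a set of sufficiently large size $\nu$, then there are families $\cR_1,\dots,\cR_M$ of copies in $V$ with the following properties for every $j$.
\begin{enumerate}[label=\textnormal{(R\arabic*)},noitemsep]
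\item Each vertex lies in at most $\Delta_j$ members of $\cR_j$.
\item The incidence graph of the disjoint union of $\cR_1,\dots,\cR_M$ has no cycle of length at most $2g$.
\item If $U_1,\dots,U_k\subseteq V$ are disjoint sets of size at least $\eps_j\nu$, then some member of $\cR_j$ has its $i$th part in $U_i$ for all $i$.
\item If $m$ members of $\cR_1\cup\dots\cup\cR_j$ have a union of size $v\leq\eta_j\nu$, then $(f-1)m\leq(1+\gamma)v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put each copy into $\cR_j$ with probability $D_j/\nu^{f-1}$, making all choices independently. We will then delete some copies.

For sets as in (R3), there are at least $(\eps_j\nu/2)^f$ suitable copies, so the expected number chosen is at least $16k\nu$. By Chernoff's inequality, fewer than $8k\nu$ are chosen with probability at most $\mathrm e^{-2k\nu}$. There are at most $2^{k\nu}$ choices of the sets. So with probability $1-o(1)$, at least $8k\nu$ suitable copies are chosen for every $j$ and every choice of the sets.

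The degree $d$ of a vertex in $\cR_j$ satisfies $\mathbb E d^2\leq2f^2D_j^2$. The expected number of members of $\cR_j$ containing a vertex of degree more than $\Delta_j$ is therefore at most $2f^2D_j^2\nu/\Delta_j=2^{-j-3}\nu$. With probability at least $3/4$ this number is at most $\nu/2$ for all $j$. The expected number of cycles of length $2t$ in the incidence graph is at most $(f^2\sum_jD_j)^t$, so with probability $1-o(1)$ there are fewer than $\nu/2$ cycles of length at most $2g$.

For (R4), let $D=D_1+\dots+D_j$ and $x=v/\nu\leq\eta_j$. Let $m$ be the least integer with $(f-1)m>(1+\gamma)v$, so that $v/f\leq m\leq3v$. By~\eqref{eq:eta}, the probability that some $v$-set contains $m$ chosen copies from the first $j$ steps is at most
\[
\binom{\nu}{v}\frac{1}{m!}\Bigl(\frac{v^fD}{\nu^{f-1}}\Bigr)^m
\leq\Bigl(\frac{\mathrm e}{x}\Bigr)^v\bigl(\mathrm efDx^{f-1}\bigr)^m
\leq\bigl(\mathrm e(\mathrm efD)^3x^\gamma\bigr)^v\leq2^{-(j+3)v}.
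\]
The sum over all $v$ and $j$ is at most $1/4$.

Take an outcome in which none of these failures occurs. From each $\cR_j$ delete the members containing a vertex of degree more than $\Delta_j$, and then delete one copy from each short cycle. This gives (R1) and (R2), and preserves (R4). At most $\nu$ copies are deleted from each family, so (R3) also holds.
\end{proof}

\subsection{The construction}

Take $\nu=Nn$ with $n$ large, apply Lemma~\ref{lem:random}, and partition $V$ into \emph{classes} $V_1,\dots,V_N$ of size $n$. We define families $\cH_j\subseteq\cR_j$ one block at a time, and write $\cH_{\leq j}=\cH_1\cup\dots\cup\cH_j$.

Suppose that block $a$ begins at step $t$. Partition $V_a$ into possibly empty \emph{pieces} $P_j$, one for each step $j$ of the block, so that
\begin{enumerate}[label=(P\arabic*),noitemsep]
\item $|P_j|\leq\eps_t\nu$; and
\item distinct vertices of $P_j$ are at distance more than $31$ in $\cH_{\leq t-1}$.
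\end{enumerate}
This is possible because balls of radius $31$ in $\cH_{\leq t-1}$ have at most $B_{t-1}$ vertices. A greedy colouring splits $V_a$ into $B_{t-1}$ sets satisfying (P2), and we cut each of them into $\lceil1/\eps_t\rceil$ nearly equal sets.

Let $\cH_j$ consist of the members of $\cR_j$ whose first part lies in $P_j$ and whose other parts lie in $k-1$ distinct classes of index greater than $a$, one part in each. We say that these copies belong to step $j$ and to block $a$. Note that a copy containing a vertex of $V_b$ belongs to a block of index at most $b$.

The graph $G$ has vertex set $V$ and edges $\varphi(u)\varphi(v)$ for all $\varphi\in\cH_{\leq M}$ and $uv\in E(F)$. By (R2), two copies share at most one vertex, so each copy induces $F$ in $G$. Also by (R2), every cycle of length at most $g$ lies in a single copy. Applying this to triangles shows that the same holds for cliques of size at least two. This proves part (b) of Theorem~\ref{thm:main}.

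From now on, fix a set $Y\subseteq V$ such that $G[Y]$ is $F$-free. For $0\leq j\leq M$, let
\[
S_j=\{b>a(j)\colon |Y\cap V_b|\geq2\eps_{j+1}\nu\}.
\]

\begin{claim}\label{cl:few}
We have $|S_j|\leq k-1$ for every $j$.
\end{claim}

\begin{proof}
Otherwise take $k$ members of $S_j$, and let $c$ be the least. Then $c\leq N-k+1$, and all steps of block $c$ come after $j$. Since $\sum_{i>j}\eps_i\leq2\eps_{j+1}$, some step $i$ of block $c$ has $|Y\cap P_i|\geq\eps_i\nu$. Apply (R3) at step $i$ to $Y\cap P_i$ and the intersections of $Y$ with the other $k-1$ classes. This gives a member of $\cH_i$ inside $Y$, a contradiction.
\end{proof}

Taking $j=0$ gives $|Y|\leq(k-1)n+2N\eps_1\nu=kn<\delta\nu$, which proves part (a).

\section{Colouring the \texorpdfstring{$F$}{F}-free subgraphs}\label{sec:proof}

We now prove part (c). It may help to see the plan first when $k=2$, with colours $0,1,2$. At each step, at most one of the higher classes has a substantial intersection with $Y$. If there is such a class, we allow it the colours $1$ and $2$ and give the current piece colour $0$. This takes care of all but a tiny family of exceptional copies, and that family is nearly a forest.

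The difficulty lies in its long odd cycles, which need colour $0$ somewhere. If a whole class had been given colour $0$, then every vertex of such a cycle could have a neighbour of that colour. We give colour $0$ to only one piece at each scale, and (P2) then leaves room on every long path.

\subsection{Palettes and exceptional copies}

Put $q=\lceil k/2\rceil\leq k-1$. We use the colour $0$ together with $k-1$ disjoint \emph{palettes} of non-zero colours. Of these, $q$ have size two and the rest have size one. The total number of colours is $k+q=\lceil3k/2\rceil$.

Call a step $j\geq1$ \emph{full} if $|S_j|=k-1$. Within a block, $S_j$ grows with $j$, so the full steps form a final segment of the block. The class $V_b$ is \emph{active} at step $j$ if $b\in S_j$, or if $b=a(j)$ and $j$ is not full. At most $k-1$ classes are active at each step.

The steps with $b\in S_j$ form a final segment of the steps in blocks below $b$, and the non-full steps of block $b$ form an initial segment of that block. So the steps at which a class is active form an interval. Interval graphs are perfect, so we can give each class a palette in such a way that classes active at a common step have different palettes.

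For $1\leq j\leq M$, let $Z_j$ be the union of
\begin{itemize}[noitemsep]
\item the sets $Y\cap V_b$ with $b>a(j)$ and $b\notin S_j$; and
\item the sets $Y\cap P_i$ for full steps $i>j$, provided that $a(i)>a(j)$ or $j$ is full.
\end{itemize}
We claim that $|Z_j|\leq4N\eps_{j+1}\nu$. The sets of the first kind contribute at most $2N\eps_{j+1}\nu$. Consider a set $Y\cap P_i$ of the second kind. If $i-1$ is a full step of the same block, then (R3), applied with the classes indexed by $S_{i-1}$, shows that $|Y\cap P_i|<\eps_i\nu$. Otherwise $i$ is the first full step of its block. Then $a(i)>a(j)$, and (P1) gives $|P_i|\leq\eps_{j+1}\nu$. So the sets of the second kind contribute at most $(2+N)\eps_{j+1}\nu$, as required.

Put $X_{M+1}=\emptyset$. For $j=M,\dots,1$ in turn, let $C_j(r)$ be the set of vertices at distance at most $r$ from $X_{j+1}\cup Z_j$ in $\cH_{\leq j}$, and put $X_j=C_j(31)$. Then $X_1\supseteq X_2\supseteq\dots\supseteq X_M$, and downward induction gives
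\begin{equation}\label{eq:X}
|X_j|\leq B_j(\theta_{j+1}+4N\eps_{j+1})\nu\leq\theta_j\nu.
\end{equation}
A member of $\cH_j$ is \emph{exceptional} if it meets $C_j(30)$, in which case it lies in $X_j$. Let $\cT$ be the family of all exceptional copies.

\begin{claim}\label{cl:sparse}
If $m$ members of $\cT$ have a union of size $v$, then $(f-1)m\leq(1+2\gamma)v$.
\end{claim}

\begin{proof}
The union lies in $X_1$, so $v\leq\eta_1\nu$. Take the largest $j\leq M$ with $v\leq\eta_j\nu$. By (R4), the copies from steps up to $j$ contribute at most $(1+\gamma)v$ to $(f-1)m$. By (R4) and~\eqref{eq:X}, those from a step $i>j$ contribute at most $2\theta_i\nu$. If $j<M$, then these last terms sum to at most $4\theta_{j+1}\nu=\gamma\eta_{j+1}\nu<\gamma v$.
\end{proof}

For the rest of this section, walks and distances are taken in $\cT$. Exceptional copies from steps after $j$ lie in $X_{j+1}\subseteq C_j(0)$. Induction along a walk therefore gives the following fact.
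\begin{quote}
$(\ast)$ A walk of length $t\leq r$ that starts outside $C_j(r)$ uses only copies from steps up to $j$, and ends outside $C_j(r-t)$.
\end{quote}

\subsection{Lists}

A vertex $y\in Y\setminus C_j(15)$ is \emph{bound at step $j$} in either of two cases. The first is that $y\in V_b$ with $b\in S_j$, and we then say that $y$ is \emph{bound as an upper vertex}. The second is that $y\in P_j$ and $j$ is not full. In both cases the class of $y$ is active at $j$.

A vertex is \emph{pinned} if it lies in $(Y\cap P_i)\setminus C_i(30)$ for some full step $i$. Such a vertex belongs to $Z_j$ for all steps $j$ in earlier blocks, so it is not bound at any step.

\begin{claim}\label{cl:palette}
Bound vertices from different classes at distance at most $15$ have different palettes.
\end{claim}

\begin{proof}
Let $x\in V_b$ and $y$ be bound at steps $i$ and $j$, where $i\geq j$. It suffices to show that $V_b$ is active at $j$. We have $b\geq a(i)\geq a(j)$, and $x\notin Z_j$ by $(\ast)$. If $b>a(j)$, then it follows that $b\in S_j$. Otherwise $i$ and $j$ lie in block $b$ and $i$ is not full. Then $j$ is not full either, so again $V_b$ is active at $j$.
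\end{proof}

\begin{claim}\label{cl:pinned}
Let $v\in P_i\subseteq V_a$ be pinned, and let $y\in Y$ be joined to $v$ by a walk of length at most $15$. The copies on this walk belong to blocks of index at most $a$. Moreover:
\begin{enumerate}[label=\textnormal{(\roman*)},noitemsep]
\item if the class of $y$ has index greater than $a$, then $y$ is bound as an upper vertex;
\item if $y\in V_a$, then $y$ is not bound as an upper vertex;
\item if $y$ is pinned, then $y\in P_i$, and either $y=v$ or the walk uses a copy from block $a$.
\end{enumerate}
\end{claim}

\begin{proof}
By $(\ast)$, the walk uses only steps up to $i$, and $y\notin C_i(15)$. In particular $y\notin Z_i$, which gives (i). For (ii), suppose that $y$ is bound as an upper vertex at step $j$. Then $a(j)<a$, so $v\in Z_j$, contrary to $(\ast)$ applied from $y$. For (iii), if $v$ and $y$ were in different pieces, then the one from the later step would lie in $Z_j$, where $j$ is the earlier step. This again contradicts $(\ast)$. The last assertion now follows from (P2).
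\end{proof}

Give every pinned vertex colour $0$. If a bound vertex has a palette of size one, give it that colour. Let $W$ be the set of remaining vertices of $Y$, and let $L$ consist of $0$ and the $2q$ colours in the palettes of size two. The \emph{list} of a vertex $y\in W$ is obtained from $L$ as follows.
\begin{itemize}[noitemsep]
\item If $y$ is bound, delete the non-zero colours outside its palette.
\item Delete $0$ if $y$ is bound as an upper vertex, or if $y$ shares an exceptional copy with a pinned vertex from another class.
\end{itemize}
A colouring of $W$ from these lists is \emph{good} for a copy $e$ if vertices of $e\cap W$ in different parts get different colours.

\begin{claim}\label{cl:reduce}
A colouring that is good for every member of $\cT$ completes a proper colouring of $G[Y]$.
\end{claim}

\begin{proof}
Every edge joins different parts of a copy $e\in\cH_j$. Suppose first that $e$ is not exceptional, so that it avoids $C_j(30)$. The vertices of $Y$ in its first part are pinned or bound at $j$, and those in its other parts are bound as upper vertices at $j$. Classes active at $j$ have disjoint palettes, and colour $0$ can occur only in the first part. So there is no conflict.

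Now suppose that $e$ is exceptional. Goodness deals with pairs of vertices in $W$. A colour from a palette of size one is not in $L$, and by Claim~\ref{cl:palette} it occurs in at most one part. If one part contains a pinned vertex, then no other part uses $0$, by Claim~\ref{cl:pinned}(iii) and the definition of the lists.
\end{proof}

Call a vertex of $W$ \emph{guarded} if it is not bound and shares an exceptional copy with a pinned vertex $v$ from another class. We call $v$ a \emph{guard} of it. A vertex of $W$ that is neither bound nor guarded has list $L$. Claim~\ref{cl:pinned} has two further consequences.
\begin{enumerate}[label=(G\arabic*),noitemsep]
\item If $w$ has a guard in $V_a$, then the class of $w$ has index less than $a$. Hence every copy containing $w$ belongs to a block below $a$.
\item If $y\in W\cap V_a$ is at distance at most $14$ from a pinned vertex of $V_a$, then $0$ is in the list of $y$.
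\end{enumerate}

\subsection{Extending a colouring}

We will extend colourings over a single exceptional copy, or over a path of fifteen of them. Fix such a collection. Call a class \emph{tied} if it has a bound vertex of $W$ in one of these copies, and call a part tied if its class is. By Claim~\ref{cl:palette}, the tied classes have distinct palettes, all of size two. So every copy in the collection has at least $k-q\geq1$ untied parts.

A non-zero colour from $L$ is \emph{aligned} at a vertex if the class of the vertex is untied, or if the colour is in its palette. An aligned colour is always in the list of the vertex. A part is \emph{spare} if all its vertices in $W$ have $0$ in their lists. In particular, an untied part with no guarded vertex is spare.

\begin{claim}\label{cl:one}
Let $e$ be a copy in the collection, and let $x\in e\cap W$ have a colour $\alpha$ from its list. This extends to a colouring of $e\cap W$ that is good for $e$, in which every other vertex gets either $0$ or an aligned colour. Moreover:
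\begin{enumerate}[label=\textnormal{(\roman*)},noitemsep]
\item if $\alpha$ is $0$ or is aligned at $x$, then we can avoid $0$ on all the other vertices;
\item if $\alpha\neq0$ and $S$ is a spare part, then we can give $0$ to all vertices of $(S\cap W)\setminus\{x\}$.
\end{enumerate}
\end{claim}

\begin{proof}
We give a single colour to the uncoloured vertices of each part. For (i), the part of $x$ takes $\alpha$ if $\alpha\neq0$. Each remaining tied part takes a colour other than $\alpha$ from its palette. The remaining parts take distinct unused non-zero colours, which is possible since $k\leq2q$.

For (ii), the part $S$ takes $0$. Every other tied part takes a colour other than $\alpha$ from its palette, and the rest take distinct unused non-zero colours. Including $\alpha$, this needs $k$ non-zero colours.

It remains to find some extension when $\alpha$ is non-zero and not aligned. This cannot happen for $k=2$, as there is only one palette. If $k$ is odd, then $2q=k+1$, so we can give the $k$ parts distinct aligned colours other than $\alpha$. Suppose that $k\geq4$ is even. By (ii), it is enough to find a spare part.

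If $e$ has no guarded vertex, then any untied part is spare. So let $w\in e$ have a guard $v\in V_a$. If $e$ has a part in $V_a$, then that part is spare by (G2). Otherwise, by Claim~\ref{cl:pinned}(iii), $e$ contains no pinned vertex. Suppose that $e$ has a second guarded vertex $w'$, with guard $v'$. Then $v,w,w',v'$ lie on a walk of length three. Claim~\ref{cl:pinned}(iii) gives $v'\in V_a$, and by (G1) all three copies belong to blocks below $a$. Hence $v=v'$, and the incidence graph has a cycle of length at most six, contrary to (R2). So $w$ is the only guarded vertex of $e$. There are at least $k-q\geq2$ untied parts, and one of them is spare.
\end{proof}

The next claim is where the choice of pieces pays off.

\begin{claim}\label{cl:path}
Let $x_0,e_1,x_1,\dots,e_{15},x_{15}$ be a path in the incidence graph of $\cT$, with every $x_i$ in $W$. Any colouring of $x_0$ and $x_{15}$ from their lists extends to a colouring of $W\cap(e_1\cup\dots\cup e_{15})$ that is good for all fifteen copies.
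\end{claim}

\begin{proof}
By (R2), the copies are disjoint except that $e_i\cap e_{i+1}=\{x_i\}$. We first show that there is a junction of one of the following kinds.
\begin{enumerate}[label=(J\arabic*),noitemsep]
\item For some $3\leq i\leq12$, the parts of $e_i$ and $e_{i+1}$ containing $x_i$ are both spare.
\item For some $4\leq i\leq12$, both $x_{i-1}$ and $x_i$ are in tied classes, and $e_i$ has a spare part containing neither of them.
\end{enumerate}

\textbf{Case 1:} For some $a$ and some $4\leq i\leq12$, the copy $e_i$ belongs to block $a$ and all its vertices are within distance $8$ of a pinned vertex of $V_a$. By (G2), every part of $e_{i-1}$, $e_i$ or $e_{i+1}$ that lies in $V_a$ is spare. If $x_{i-1}$ or $x_i$ is in $V_a$, then (J1) holds. Otherwise both are bound, by Claim~\ref{cl:pinned}(i), and (J2) holds with the first part of $e_i$.

\textbf{Case 2:} Case 1 does not apply. We show that some three consecutive copies among $e_4,\dots,e_{12}$ contain no guarded vertex. If not, there are guarded vertices $w\in e_s$ and $w'\in e_t$ with $4\leq s\leq6$ and $s+4\leq t\leq s+6$. Let $v\in V_a$ and $v'$ be guards of them, and consider the walk from $v$ to $w$, along $e_s,\dots,e_t$ to $w'$, and on to $v'$. It has length at most nine, so Claim~\ref{cl:pinned} gives $v'\in V_a$. Its first and last copies belong to blocks below $a$, by (G1). The copies $e_s,\dots,e_t$ lie within distance $8$ of $v$, so none of them belongs to block $a$. Hence $v=v'$ by Claim~\ref{cl:pinned}(iii). In the incidence graph, $e_s$ and $e_t$ are now joined by a walk with at most six edges, and by a path with between eight and twelve edges. This contradicts (R2).

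So let $e_{i-1},e_i,e_{i+1}$ be three such copies. All their untied parts are spare. If $x_{i-1}$ or $x_i$ is in an untied class, then (J1) holds. Otherwise (J2) holds.

We now colour from both ends towards the junction. Extend over $e_1$ by Claim~\ref{cl:one}, so that $x_1$ gets $0$ or an aligned colour. From then on use Claim~\ref{cl:one}(i), so that $x_2,x_3,\dots$ get aligned non-zero colours. Do the same from $x_{15}$.

For (J1), stop once $x_{i-1}$ and $x_{i+1}$ are coloured. Apply Claim~\ref{cl:one}(ii) to $e_i$ and to $e_{i+1}$, using the parts containing $x_i$. Both extensions give $x_i$ colour $0$, so they agree.

For (J2), stop once $x_{i-1}$ and $x_i$ are coloured. Give $0$ to the spare part of $e_i$. Colour each other tied part from its own palette, keeping the colours of $x_{i-1}$ and $x_i$. We use one colour on each such part, except that a part containing both of these vertices may use two. Give distinct unused non-zero colours to the remaining parts. At most $k\leq2q$ non-zero colours are needed.
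\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Parts (a) and (b) were proved in Section~\ref{sec:base}. For (c), by Claim~\ref{cl:reduce}, it is enough to find a colouring that is good for all of $\cT$. Suppose that there is none, and let $\cT'\subseteq\cT$ be a minimal subfamily with no good colouring. Say that $\cT'$ has $m$ members, with a union of size $v$.

Call a vertex \emph{shared} if it lies in $W$ and in at least two members of $\cT'$. Let $J$ be the subgraph of the incidence graph of $\cT'$ induced by the copies and the shared vertices, and let $p=|V(J)|$. If some copy had at most one shared vertex, then we could colour for the other copies by minimality, and extend by Claim~\ref{cl:one}. So $J$ has minimum degree at least two.

In the incidence graph of $\cT'$, the number of edges minus the number of nodes is $(f-1)m-v$. Passing to $J$ does not increase this difference, since we delete pairwise non-adjacent nodes of positive degree. By Claim~\ref{cl:sparse},
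\[
|E(J)|-p\leq2\gamma v\leq2\gamma fm\leq p/125.
\]
Hence $\sum_{u\in V(J)}(\deg u-2)\leq2p/125$. It follows that at most $2p/125$ nodes have degree at least three, and that their degrees sum to at most $6p/125$.

If no component of $J$ is a cycle, then the nodes of degree two form at most $3p/125$ paths, and there are at least $123p/125$ such nodes. One of the paths therefore has at least $41$ nodes. If some component is a cycle, then it has more than $40$ nodes by (R2). In either case $J$ has a path $x_0,e_1,x_1,\dots,e_{15},x_{15}$ whose nodes all have degree two in $J$.

By minimality, some colouring is good for $\cT'\setminus\{e_1,\dots,e_{15}\}$. The only vertices of $W$ in $e_1\cup\dots\cup e_{15}$ that lie in other members of $\cT'$ are $x_0$ and $x_{15}$. So we can recolour the rest by Claim~\ref{cl:path}, and obtain a colouring that is good for $\cT'$. This contradiction completes the proof. \qed

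\section{Bipartite graphs and infinite families}\label{sec:cons}

\begin{proof}[Proof of Theorem~\ref{thm:bip}]
Theorem~\ref{thm:main} with $k=2$ and $g$ large gives $c_F\leq3$, with the stated girth. Every non-bipartite graph has an induced odd cycle, and the bipartite induced subgraphs of an odd cycle are disjoint unions of paths. So $c_F=3$ unless $F$ is such a union.

Suppose that $F$ is a disjoint union of paths. Take a graph of large chromatic number and girth greater than $2|V(F)|$, which exists by Erd\H{o}s~\cite{Erd}. All its induced cycles contain $F$, so its $F$-free induced subgraphs are forests and $c_F\leq2$. A single edge is $F$-free unless $F=K_2$, and clearly $c_{K_2}=1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:four}]
Let $F$ be bipartite, and assume without loss of generality that it has an edge. Theorem~\ref{thm:bip} gives a triangle-free graph of chromatic number large enough to contain a member of $\mathcal U$. This member is not $3$-colourable, so it contains $F$.
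\end{proof}

A family of finite graphs is called \emph{durable} in~\cite{GIP} if there is a graph of infinite chromatic number in which every induced subgraph of infinite chromatic number contains all members of the family as induced subgraphs. That paper asks whether the $k$-colourable graphs form a durable family.

\begin{corollary}
For every $k\geq2$, the family of finite $k$-colourable graphs is durable, and this is witnessed by a graph with clique number $k$.
\end{corollary}

\begin{proof}
For $t\geq k$, apply Theorem~\ref{thm:main} with $\delta=1/t$ to the disjoint union of all $k$-colourable graphs on at most $t$ vertices. Call the resulting graph $G_t$, and take the disjoint union of all the $G_t$. Each $G_t$ is finite. So an induced subgraph of infinite chromatic number meets infinitely many of them in a graph that is not $\lceil3k/2\rceil$-colourable. It therefore contains every finite $k$-colourable graph.
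\end{proof}

\section{Conclusion}\label{sec:conc}

For bipartite $F$ the constant $c_F$ is now known exactly, and in general we have
\[
\chi(F)-1\leq c_F\leq\lceil3\chi(F)/2\rceil,
\]
where the lower bound comes from deleting a vertex of $F$. Ne\v{s}et\v{r}il's conjecture remains open for $\chi(F)\geq3$. The smallest case is the question of Davies (see~\cite{Reiher}) whether $c_{K_3}=3$.

The factor $3/2$ enters our proof for a specific reason. An $F$-free set can contain $k-1$ whole classes, and these need essentially disjoint palettes. It can also contain many $k$-chromatic fragments of $F$ that have neighbours in all these classes. The fragments can reuse colours only from palettes of size at least two, so about half of the palettes have to be doubled. This is a description of our method, and we have no corresponding lower bound for arbitrary graphs.

\begin{question}
Is there a graph $F$ with $c_F>\chi(F)\geq3$? Is the maximum of $c_F$ over all $k$-chromatic graphs $F$ equal to $(3/2+o(1))k$?
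\end{question}

{\small
\begin{thebibliography}{99}

\bibitem{Alb} M.~O. Albertson, You can't paint yourself into a corner, \emph{J. Combin. Theory Ser. B} 73 (1998), 189--194.

\bibitem{BDW} M.~Bria\'nski, J.~Davies and B.~Walczak, Separating polynomial $\chi$-boundedness from $\chi$-boundedness, arXiv:2201.08814.

\bibitem{CHMS} A.~Carbonero, P.~Hompe, B.~Moore and S.~Spirkl, A counterexample to a conjecture about triangle-free induced subgraphs of graphs with large chromatic number, arXiv:2201.08204.

\bibitem{Erd} P.~Erd\H{o}s, Graph theory and probability, \emph{Canad. J. Math.} 11 (1959), 34--38.

\bibitem{EH} P.~Erd\H{o}s and A.~Hajnal, On chromatic number of graphs and set-systems, \emph{Acta Math. Acad. Sci. Hungar.} 17 (1966), 61--99.

\bibitem{GIP} A.~Gir\~ao, F.~Illingworth, E.~Powierski, M.~Savery, A.~Scott, Y.~Tamitegama and J.~Tan, Induced subgraphs of induced subgraphs of large chromatic number, arXiv:2203.03612.

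\bibitem{JSS} B.~Janzer, R.~Steiner and B.~Sudakov, Chromatic number and regular subgraphs, 2026.

\bibitem{LM} C.~Liu and B.~Meng, A disproof of the El-Zahar--Erd\H{o}s conjecture, arXiv:2611.24735.

\bibitem{NR} J.~Ne\v{s}et\v{r}il and V.~R\"odl, Partitions of vertices, \emph{Comment. Math. Univ. Carolin.} 17 (1976), 85--95.

\bibitem{NW} T.~Nguyen and B.~Walczak, On the solution to the Erd\H{o}s--Hajnal problem on high-girth high-chromatic subgraphs, arXiv:2609.40192.

\bibitem{PRS} L.~Pyber, V.~R\"odl and E.~Szemer\'edi, Dense graphs without 3-regular subgraphs, \emph{J. Combin. Theory Ser. B} 63 (1995), 41--54.

\bibitem{Reiher} C.~Reiher, Graphs of large girth, arXiv:2403.13571.

\bibitem{Sad} A.~Sadhukhan, Shift graphs, chromatic number and acyclic one-path orientations, arXiv:2308.14010.

\end{thebibliography}}

\end{document}
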